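\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{When Does Information Leakage Force\\ Leakage-Proof Mechanisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"afner, Pycia, and Zeng show that a finite game that implements an interim-payoff schedule in every leakage type space has, after pruning, a leakage-proof equilibrium. We determine exactly which type spaces force this conclusion. For arbitrary games and outcome requirements, a family of type spaces does so if and only if one of its members has an \emph{anchor}, a state defined by two conditions on beliefs. In their finite setting, a family does so if and only if it has approximate anchors; their theorem is a special case. No finite common-prior space has an anchor, and so their theorem fails for infinite games. On infinite type sets, however, a generic common prior has one, and implementation under that single prior forces leakage-proofness without finiteness, closedness, or pruning. We also give exact conditions for social choice functions, for correspondences, and for a designer who may change the game.

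\medskip
\noindent\textbf{JEL codes:} D44, D47, D82, D83
\end{abstract}

\section{Introduction}

A designer who asks participants to move simultaneously often cannot make sure that they do. On electronic exchanges and blockchains, a fast participant may read a rival's order before placing her own. H\"afner, Pycia, and Zeng (2025), henceforth HPZ, model such leakage and prove a basic necessity result. Suppose a finite game delivers the same interim payoffs, and meets a closed requirement on outcomes, under every specification of beliefs about who observes whom. Then, once unused histories are pruned, it has a leakage-proof equilibrium: one in which nobody wants to use what leaks.

The scope of this result is limited in two ways. For example, consider a seller who is confident that each of two bidders eavesdrops with probability five percent. The theorem says nothing about her auction, because its proof lets the probability of leakage tend to zero. It also says nothing if values or bids are continuous, because its proof extracts a convergent sequence of strategies. One would like to know whether these are limits of the proof or of the result.

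We answer this question by characterizing the beliefs that force leakage-proofness. Call a state at which nothing leaks an \emph{anchor} if two conditions hold for every player. First, she has types who observe everyone and are arbitrarily sure that her opponents have their types at that state. Second, every bet on the opponents' types that is fair for her type at that state, and attractive to none of her other types, pays zero at that state. The first condition caps what an eavesdropper could earn against the play at the anchor. The second prevents the designer from underpaying a player there and compensating her elsewhere.

Our main theorem states that a family of type spaces forces leakage-proofness in all games if and only if one of its members has an anchor. Payoff types, actions, and the horizon may be infinite, the outcome requirement is arbitrary, and the game need not be pruned. In the finite setting of HPZ, the exact condition is that the family contains approximate anchors. This yields their theorem and identifies every subfamily of their type spaces for which it remains true.

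Both limits turn out to be real. No finite common-prior type space has an anchor. Hence no such space suffices on its own, even for finite games, and all of them together do not suffice for countable games. Both limits disappear when beliefs are richer. With infinitely many leakage types, a generic common prior has an anchor. A designer who knows such a prior exactly can then implement no more than one who knows nothing about leakage. In particular, efficient auctions without subsidies and optimal auctions must be leakage-proof in the standard model with continuous values.

We also characterize the type spaces that force leakage-proofness for social choice functions and for correspondences, where mixtures of states take the place of anchors. Finally, we characterize when implementability implies that some game, not necessarily the given one, is leakage-proof.

\subsection{Related Literature}

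The model and the question of necessity are due to HPZ. So are the rare-leakage type spaces of Section~\ref{sec:main} and the idea of testing the play of uninformed types against a fully informed one. HPZ also note that their theorem extends to heterogeneous priors, and show by example that commonly known leakage orders do not force leakage-proofness. Our contribution is the exact conditions, and most of the work lies in proving that they are necessary. Leakage-proofness is a dynamic form of the posterior implementation of Green and Laffont (1987). Solan and Yariv (2004) and Penta and Zuazo-Garin (2022) study games in which actions may be observed.

Bergemann and Morris (2005) ask when interim implementation on all type spaces implies ex-post implementation; as in their work, types who are sure of their opponents play a central role here. Our bets are those of Cr\'emer and McLean (1988) and McAfee and Reny (1992), applied to beliefs about leakage. Lopomo, Rigotti, and Shannon (2019) relate such bets to exposed sets of beliefs, and Heifetz and Neeman (2006) show that rich type spaces can defeat them. Two ideas come from cryptography: the one-time pad (Shannon, 1949), and the advantage of the party who is ahead in a gradual exchange of information (Cleve, 1986).

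\section{Model}

\subsection{Environment}

\paragraph{Players, Outcomes, and Payoffs.}
The players are $N=\{1,\dots,n\}$, with $n\ge2$. The payoff-type sets $\Theta_i$ and the outcome set $X$ are standard Borel spaces. There is a prior $f$ on $\Theta=\prod_i\Theta_i$, with fixed regular conditional distributions $f(\cdot\mid\theta_i)$. Utilities $u_i:X\times\Theta\to\mathbb R$ are bounded and measurable.

\paragraph{Extensive Forms.}
A game $G$ has finitely or countably many stages. At each stage, either some players choose actions from standard Borel sets, or Nature makes a move whose law depends only on past play. Moves at earlier stages are public. The rules are measurable, and the outcome is a function of the play.

For $O\subseteq N\setminus\{i\}$, an \textbf{$O$-strategy} of player $i$ is a measurable behavioral strategy that conditions on $\theta_i$, the public history, and the concurrent actions of the players in $O$. It is also an $O'$-strategy for every $O'\supseteq O$. A $\emptyset$-strategy is \textbf{blind}. If the relation ``$i$ observes $j$'' is acyclic, a strategy profile $\sigma$ determines an outcome rule $\varphi^\sigma:\Theta\to\Delta(X)$ and interim payoffs $U_i(\theta_i;\sigma)$.

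\paragraph{Leakage Type Spaces.}
A leakage type space $\LL$ gives each player a nonempty, finite or countable set $\Lambda_i$ of leakage types. Type $\lambda_i$ observes the players in $O_i(\lambda_i)\subseteq N\setminus\{i\}$ and holds a belief $b_i(\cdot\mid\lambda_i)\in\Delta(\Lambda_{-i})$. Leakage types are independent of payoff types. A \textbf{state} is a profile $\lambda$ such that $b_i(\lambda_{-i}\mid\lambda_i)>0$ for some $i$. At each state, observation is a strict partial order.

A type is \textbf{blind} if it observes nobody and \textbf{fully informed} if it observes everybody else. A state is blind if all its types are. The space has a \textbf{common prior} if the beliefs are the conditionals of one distribution that gives every type positive probability.

HPZ use the spaces in which a preorder on $N$ is drawn from a common prior and each player's type is a function of that preorder. We denote this family by $\HH$. Its members are finite common-prior spaces, and the number of types in them is bounded by the number of preorders.

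\subsection{Equilibrium}

A profile $S$ assigns an $O_i(\lambda_i)$-strategy $S_i(\lambda_i)$ to each leakage type. It is an \textbf{equilibrium} of $(G,\LL)$ if, for all $i$, $\theta_i$, and $\lambda_i$, the strategy $S_i(\lambda_i)$ maximizes
\[
\sum_{\lambda_{-i}}b_i(\lambda_{-i}\mid\lambda_i)\,U_i\bigl(\theta_i;\tau_i,S_{-i}(\lambda_{-i})\bigr)
\]
over $O_i(\lambda_i)$-strategies $\tau_i$. We write $U_i(\theta_i,\lambda_i;S)$ for the maximum. HPZ use the stronger concept of perfect Bayesian equilibrium (PBE), which requires optimality at every private history and Bayes' rule at those of positive probability. Our positive results assume only an equilibrium, and our finite and countable counterexamples use PBE.

\subsection{Leakage-Proofness and Pruning}

\begin{definition}\label{def:lp}
A profile $\sigma$ of blind strategies is \textbf{leakage-proof} in $G$ if $U_i(\theta_i;\sigma)\ge U_i(\theta_i;\tau_i,\sigma_{-i})$ for every $i$, every $\theta_i$, and every $(N\setminus\{i\})$-strategy $\tau_i$.
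\end{definition}

A leakage-proof profile, played by all leakage types, is an equilibrium in every leakage type space.

The definition of HPZ applies to finite games and finite payoff-type sets with a full-support prior. The game $G^p$ \textbf{pruned} relative to a blind profile $\sigma$ keeps the histories that $\sigma$ reaches with positive probability at some $\theta$. They call $(G^p,\sigma)$ a \textbf{leakage-proof default mechanism} if two conditions hold. First, $\sigma$ is a PBE of $G^p$ without leakage. Second, for every $\LL\in\HH$, some PBE of $(G^p,\LL)$ agrees with $\sigma$ at each private history that the player's type reaches with positive probability under $\sigma$.

Their Theorem~3 shows that $\sigma$ then remains optimal in $G^p$, at every history she can reach, for a player who sees all concurrent actions. So $\sigma$ satisfies Definition~\ref{def:lp} in $G^p$. In the other direction we have the following version of the last step of their main proof.

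\begin{lemma}[Pruning]\label{lem:prune}
Let $G$ and $\Theta$ be finite and let $f$ have full support. If $\sigma$ is leakage-proof in $G$, then the game pruned relative to $\sigma$ carries a leakage-proof default mechanism with outcome rule $\varphi^\sigma$.
\end{lemma}

\section{Interim Implementation}\label{sec:main}

A \textbf{problem} consists of an environment, a game $G$, an interim-payoff schedule $U^\star=(U_i^\star(\theta_i))_{i,\theta_i}$, and a set $\CC$ of outcome rules. It is \textbf{finite} if $\Theta$, $X$, and $G$ are finite, $f$ has full support, and $\CC$ is closed. Finite problems are the setting of HPZ.

\begin{definition}
The game $G$ \textbf{implements} $(U^\star,\CC)$ in $\LL$ if some equilibrium $S$ of $(G,\LL)$ satisfies $U_i(\theta_i,\lambda_i;S)=U_i^\star(\theta_i)$ for all $i,\theta_i,\lambda_i$, and $\varphi^{S(\lambda)}\in\CC$ at every state $\lambda$. A blind profile \textbf{delivers} $(U^\star,\CC)$ if its interim payoffs are $U^\star$ and its outcome rule is in $\CC$.
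\end{definition}

If a leakage-proof profile delivers $(U^\star,\CC)$, then $G$ implements $(U^\star,\CC)$ in every type space. Our subject is the converse.

\begin{definition}
A nonempty family $\FF$ of leakage type spaces \textbf{forces leakage-proofness} in a class of problems if the following holds for each problem in the class: whenever $G$ implements $(U^\star,\CC)$ in every member of $\FF$, some leakage-proof profile of $G$ delivers $(U^\star,\CC)$.
\end{definition}

\subsection{Anchors}

A \textbf{bet} for type $\lambda_i$ is a function $M:\Lambda_{-i}\to[-1,1]$ such that
\[
\E[M\mid\lambda_i]=0,\qquad \E[M\mid\lambda_i']\le0\quad\text{whenever }O_i(\lambda_i')\supseteq O_i(\lambda_i),
\]
where expectations are taken under $b_i$. If $\lambda_i$ is blind, the inequality applies to all types of player $i$. For a state $\lambda$ and a set $K\subseteq N\setminus\{i\}$, let
\begin{align*}
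d_i(\lambda,K)&:=1-\sup\{b_i(\lambda_{-i}\mid\lambda_i'):O_i(\lambda_i')\supseteq K\},\\
e_i(\lambda)&:=\sup\{|M(\lambda_{-i})|:M\text{ is a bet for }\lambda_i\},
\end{align*}
with $\sup\emptyset=0$. Thus $d_i$ measures how much doubt about $\lambda_{-i}$ an observer of $K$ must have, and $e_i$ measures how much a bet can stake on $\lambda_{-i}$.

\begin{definition}
The \textbf{index} of a blind state $\lambda$ is
\[
\rho(\lambda):=\max_{i\in N}\max\bigl\{d_i(\lambda,N\setminus\{i\}),\,e_i(\lambda)\bigr\}.
\]
An \textbf{anchor} is a blind state of index zero. The index $\rho(\FF)$ of a family is the infimum of $\rho(\lambda)$ over the blind states of its members, or $1$ if there are none.
\end{definition}

The index depends on the type space alone. In a finite space it can be computed by linear programming.

\begin{theorem}[When leakage forces leakage-proofness]\label{thm:main}
Let $\FF$ be a nonempty family of leakage type spaces.
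\begin{enumerate}
\item $\FF$ forces leakage-proofness in all problems if and only if some member of $\FF$ has an anchor.
\item If $\rho(\FF)=0$, then $\FF$ forces leakage-proofness in finite problems. The converse holds whenever the number of types is bounded over $\FF$, and in particular for every $\FF\subseteq\HH$.
\end{enumerate}
The counterexamples that prove necessity have independent private values, countably many payoff types and actions, four stages, and a closed $\CC$. Their equilibria are PBE, and no pruned game has a leakage-proof profile that delivers $(U^\star,\CC)$.
\end{theorem}

Here closedness refers to convergence in total variation at each $\theta$.

\paragraph{Proof Sketch.}
Consider the equilibrium play at a blind state. Every type of player $i$ can copy her strategy at that state, and none may gain by doing so. The payoff of this strategy in excess of $U_i^\star$ is therefore a bet, so her payoff at the state is within $e_i$ of $U^\star_i$. Fully informed types also earn $U^\star_i$, so eavesdropping on this play yields at most $U^\star_i+d_i$. At an anchor, both errors vanish. In a finite problem, it is enough that they tend to zero.

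For necessity, we build one game that runs a separate test for each state. If $e_i>0$, the test is a bet that moves player $i$'s payoff at that state away from $U_i^\star$. If $d_i>0$, it rewards a lie that only an eavesdropper who is almost sure of the state would tell. If the state is not blind, it requires one player to echo concurrent coin tosses. Appendix~\ref{app:main} contains the proof.

\medskip
For example, take the rare-leakage space $\LL^\eta$ of HPZ, where $\eta\in(0,1)$. Each player has one blind and one fully informed type. With probability $1-\eta$ everyone is blind, and otherwise one uniformly chosen player is fully informed. At the blind state $\lambda^0$, every $d_i$ is zero. The largest stake comes from betting that an opponent is fully informed, which gives
\[
\rho(\lambda^0)=\min\Bigl\{1,\frac{(n-1)\eta}{n(1-\eta)}\Bigr\}.
\]
Hence $\rho(\HH)=0$, and part~(2) and Lemma~\ref{lem:prune} give the necessity part of Theorem~1 of HPZ. Moreover, $\{\LL^\eta:\eta\in A\}$ forces leakage-proofness in finite problems if and only if $\inf A=0$. The limit of these beliefs as $\eta\to0$ has an anchor, but it has no common prior. With a common prior, the existence of anchors depends on the number of types.

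\begin{proposition}[Common priors]\label{prop:prior}
\leavevmode
\begin{enumerate}
\item No finite common-prior type space has an anchor.
\item Fix countable type sets in which each player has infinitely many blind and infinitely many fully informed types. Consider the priors whose support is the set of all profiles at which observation is a strict partial order, with the total variation metric. For a dense $G_\delta$ set of these priors, every blind state is an anchor.
\end{enumerate}
\end{proposition}

\begin{corollary}
The theorem of HPZ fails for countable games and payoff-type sets, even if implementation is required in every finite common-prior space. In contrast, let $\LL$ be given by a generic prior as in Proposition~\ref{prop:prior}(2). Then, in every problem, the following are equivalent: $G$ implements $(U^\star,\CC)$ in $\LL$; a leakage-proof profile of $G$ delivers $(U^\star,\CC)$; and $G$ implements $(U^\star,\CC)$ in every leakage type space.
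\end{corollary}

\subsection{Social Choice Functions and Correspondences}

Theorem~\ref{thm:main} allows any outcome requirement. For the two classical ones, weaker conditions are exact. In a \textbf{correspondence problem}, $\CC$ consists of the rules that, at every $\theta$, put probability one on a given measurable set $\mathcal X(\theta)\subseteq X$. In a \textbf{function problem}, moreover, $\mathcal X(\theta)=\{\chi(\theta)\}$ and $U^\star$ is the payoff schedule of the social choice function $\chi$.

\begin{definition}
A \textbf{blind mixture} is a product distribution $\pi=\bigotimes_i\pi_i$ on $\prod_i\Lambda_i$ whose atoms are all blind states. It is \textbf{watched} if each $\pi_{-i}$ lies in the closed convex hull, in total variation, of the beliefs of player $i$'s fully informed types. It is \textbf{fair} if $\E_{\pi_{-i}}M=0$ for every $i$ and every bet $M$ for a type in the support of $\pi_i$.
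\end{definition}

A blind state is an anchor exactly when the point mass on it is watched and fair.

\begin{theorem}[Functions and correspondences]\label{thm:scf}
A leakage type space $\LL$ forces leakage-proofness
\begin{enumerate}
\item in function problems if and only if it has a watched blind mixture;
\item in correspondence problems if and only if it has a watched and fair blind mixture.
\end{enumerate}
If $\LL$ is finite, the counterexamples are finite problems, their equilibria are PBE, and they remain counterexamples when pruning is allowed.
\end{theorem}

\paragraph{Proof Sketch.}
For sufficiency, each player privately draws a leakage type from $\pi_i$ and plays its strategy. Necessity is harder than before, because the outcome of a social choice function cannot record leakage types, and so a lie cannot be rewarded according to the state. We let each player encrypt part of her payoff type, using her leakage type as part of the key. An eavesdropper's belief about her opponents' payoff types is then a translate of her belief about their keys. By lying, she can wager on any linear inequality in that belief. Under blind play the belief is a product distribution, and if no wager is profitable it is watched. Appendix~\ref{app:other} contains the proof.

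\medskip
Thus each single space $\LL^\eta$ forces leakage-proofness for social choice functions, in games of any size. By contrast, the proof of Proposition~\ref{prop:prior}(1) shows that no finite common-prior space does so for correspondences.

\section{Quasilinear Environments}

HPZ apply their theorem to auctions with finitely many values, and assume that revenue is maximal conditional on an allocation rule fixed in advance. Theorem~\ref{thm:main} covers the continuous model of Myerson (1981), where that assumption is not needed.

One object is for sale. Private values are independent, and $\theta_i$ has distribution $F_i$ with a continuous positive density $f_i$ on $[0,1]$. Utilities are quasilinear. An auction is any game with bounded payments. Let $\phi_i(\theta_i)=\theta_i-(1-F_i(\theta_i))/f_i(\theta_i)$ and $\operatorname{Rev}^{\mathrm M}=\E\max\{0,\max_i\phi_i(\theta_i)\}$.

\begin{corollary}[Auctions with continuous values]\label{cor:auction}
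Let $\LL$ be a common-prior space with an anchor, and let $S$ be an equilibrium of an auction $G$ in $\LL$ with $U_i(\theta_i,\lambda_i;S)\ge0$ for all $i,\theta_i,\lambda_i$.
\begin{enumerate}
\item If payments are nonnegative and $S$ is efficient at every state, then $G$ has an efficient leakage-proof profile with the same interim payoffs.
\item If every $\phi_i$ is strictly increasing and $S$ raises expected revenue $\operatorname{Rev}^{\mathrm M}$, then $G$ has a leakage-proof profile with the same revenue and interim payoffs.
\end{enumerate}
\end{corollary}

Both hypotheses concern a single prior over leakage. The proof is in Appendix~\ref{app:last}.

\section{Discussion}

\subsection{Changing the Game}

So far we have asked whether the given game is leakage-proof. A designer may care only whether some leakage-proof game achieves her objective. She can, for instance, let the players move one at a time, so that each needs to be protected only against those who move after her.

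\begin{definition}
A state $\lambda$, blind or not, is a \textbf{sequential anchor} if the players can be ordered so that $d_i(\lambda,P_i)=e_i(\lambda)=0$ for every $i$, where $P_i$ is the set of players who precede $i$.
\end{definition}

\begin{theorem}[Changing the game]\label{thm:redesign}
For a nonempty family $\FF$, the following are equivalent.
\begin{enumerate}
\item In every environment, each pair $(U^\star,\CC)$ that some game implements in all members of $\FF$ is delivered by a leakage-proof profile of some game.
\item Some member of $\FF$ has a sequential anchor.
\end{enumerate}
A finite common-prior space has a sequential anchor if and only if it has a state at which observation is a linear order and every player is certain of the state.
\end{theorem}

When condition~(2) fails, knowledge of the type space thus allows the designer to achieve an objective that no leakage-proof mechanism achieves, even one with infinitely many stages.

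\subsection{Open Questions}

Two cases remain open. We have not characterized the families with unboundedly many types that force leakage-proofness in finite problems; for them we show only that $\rho(\FF)=0$ is sufficient. Nor do we know the analogue of Theorem~\ref{thm:redesign} for social choice functions, since our counterexample there uses an outcome requirement that is not convex.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aumann, R. J. (1964): ``Mixed and Behavior Strategies in Infinite Extensive Games,'' in \emph{Advances in Game Theory}, Princeton University Press, 627--650.
\item Bergemann, D., and S. Morris (2005): ``Robust Mechanism Design,'' \emph{Econometrica}, 73, 1771--1813.
\item Cleve, R. (1986): ``Limits on the Security of Coin Flips When Half the Processors Are Faulty,'' \emph{Proceedings of STOC}, 364--369.
\item Cr\'emer, J., and R. P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.
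\item Green, J. R., and J.-J. Laffont (1987): ``Posterior Implementability in a Two-Person Decision Problem,'' \emph{Econometrica}, 55, 69--94.
\item H\"afner, S., M. Pycia, and H. Zeng (2025): ``Mechanism Design with Information Leakage,'' arXiv:2511.00715, version of October 2026.
\item Heifetz, A., and Z. Neeman (2006): ``On the Generic (Im)possibility of Full Surplus Extraction in Mechanism Design,'' \emph{Econometrica}, 74, 213--233.
\item Lopomo, G., L. Rigotti, and C. Shannon (2019): ``Detectability, Duality, and Surplus Extraction,'' arXiv:1905.12788.
\item McAfee, R. P., and P. J. Reny (1992): ``Correlated Information and Mechanism Design,'' \emph{Econometrica}, 60, 395--421.
\item Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\item Penta, A., and P. Zuazo-Garin (2022): ``Rationalizability, Observability, and Common Knowledge,'' \emph{Review of Economic Studies}, 89, 948--975.
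\item Shannon, C. E. (1949): ``Communication Theory of Secrecy Systems,'' \emph{Bell System Technical Journal}, 28, 656--715.
\item Solan, E., and L. Yariv (2004): ``Games with Espionage,'' \emph{Games and Economic Behavior}, 47, 172--199.
\end{list}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Sufficiency}

In this subsection, rescale utilities to take values in $[0,1]$.

\begin{lemma}\label{lem:state}
Let $S$ implement $(U^\star,\CC)$ in $\LL$, let $\lambda$ be a state, and let $\sigma=S(\lambda)$. For all $i$ and $\theta_i$,
\begin{align}
|U_i(\theta_i;\sigma)-U_i^\star(\theta_i)|&\le e_i(\lambda),\label{eq:e}\\
U_i(\theta_i;\tau_i,\sigma_{-i})&\le U_i^\star(\theta_i)+d_i(\lambda,K),\label{eq:d}
\end{align}
where $\tau_i$ is any $K$-strategy such that observation in $(\tau_i,\sigma_{-i})$ is acyclic.
\end{lemma}

\begin{proof}
Let $M(\lambda_{-i}')=U_i(\theta_i;\sigma_i,S_{-i}(\lambda'_{-i}))-U_i^\star(\theta_i)$ if observation at $(\lambda_i,\lambda_{-i}')$ is acyclic, and let $M(\lambda'_{-i})=0$ otherwise. Then $|M|\le1$. Suppose $O_i(\lambda_i')\supseteq O_i(\lambda_i)$. Every profile that $\lambda_i'$ considers possible falls under the first case, and $\lambda_i'$ can play $\sigma_i$. Her equilibrium payoff is $U_i^\star(\theta_i)$, so $\E[M\mid\lambda_i']\le0$, with equality for $\lambda_i'=\lambda_i$. Thus $M$ is a bet for $\lambda_i$, which gives \eqref{eq:e}.

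If $O_i(\lambda_i')\supseteq K$, then $\lambda_i'$ can play $\tau_i$. With $p=b_i(\lambda_{-i}\mid\lambda_i')$,
\[
U_i^\star(\theta_i)\ge p\,U_i(\theta_i;\tau_i,\sigma_{-i})\ge U_i(\theta_i;\tau_i,\sigma_{-i})-(1-p).
\]
Taking the supremum over such $\lambda_i'$ gives \eqref{eq:d}. If there is no such type, then $d_i(\lambda,K)=1$ and \eqref{eq:d} is trivial.
\end{proof}

If $\lambda$ is an anchor, then $\sigma$ is blind and $\varphi^\sigma\in\CC$. By Lemma~\ref{lem:state}, $\sigma$ has payoffs $U^\star$ and is leakage-proof. This proves sufficiency in part~(1).

For part~(2), take a sequence of blind states of members of $\FF$ whose indices tend to zero. In a finite problem, the corresponding blind profiles have a subsequence that converges to some $\sigma$. Outcome rules and payoffs are continuous in strategies. Hence $\varphi^\sigma\in\CC$, and for each fixed $\tau_i$ the inequalities \eqref{eq:e} and \eqref{eq:d} hold for $\sigma$ with zero error.

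\subsection{The Test Game}\label{app:test}

We describe a construction that also serves for Theorem~\ref{thm:redesign}. Identify every $\Lambda_i$, in every member of $\FF$, with a subset of one countable set $I$ with $|I|\ge2$. Let $\mathcal Q\subseteq\{2,3,\dots\}$ be nonempty. Suppose that each state $k$ of each $\LL\in\FF$ has been assigned an integer $q(k)\in\mathcal Q$ and one of the following tests. The assignment may depend on $\LL$.
\begin{itemize}
\item[(B)] A player $i$, the \emph{bettor}, and a bet $M$ for $k_i$ with $|M(k_{-i})|\ge1/q(k)$.
\item[(Z)] A bettor $i$ with $O_i(k_i)\ne\emptyset$, and the bet $M=0$.
\item[(T)] Sets $\emptyset\ne J\subseteq K\subseteq N$ with $d_i(k,K\setminus\{i\})\ge1/q(k)$ for every $i\in J$. There is no bettor.
\end{itemize}
Extend each bet by zero to $I^{n-1}$.

\paragraph{Environment and Game.}
Let $\Theta_i=I^n$, so that a payoff type can name a state. Payoff types are independent and identically distributed, with full support and no atom larger than $1/2$. All players move at each of four stages.
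\begin{enumerate}
\item Player $i$ reports $r_i\in I^n$.
\item Player $i$ chooses $a_i\in\{-1,0,1\}$.
\item Player $i$ announces a label $l_i\in I$.
\item Player $i+1$ (modulo $n$) sets player $i$'s terms $(m_i,q_i,s_i)\in\{-1,0,1\}\times\mathcal Q\times\{0,1\}$.
\end{enumerate}
The outcome is the entire play, and
\[
u_i=m_i+
\begin{cases}
0&\text{if }r_i=\theta_i,\\
1/q_i&\text{if }r_i\ne\theta_i\text{ and }s_i=1,\\
-1&\text{if }r_i\ne\theta_i\text{ and }s_i=0.
\end{cases}
\]
The environment and the game do not depend on $\LL$. They are finite if $I$ and $\mathcal Q$ are.

\paragraph{Strategies in $\LL$.}
Every player reports $r_i=\theta_i$ and announces $l_i=\lambda_i$. Say that player $i$ is \emph{called} if all reports equal one state $k$ and $i$ is its bettor. In that case let $\bar a=\prod_{j\in O_i(k_i)}a_j$, where the empty product is $1$. At stage~2, a called player chooses $\bar a$ if $\lambda_i=k_i$ and $0$ otherwise. A player who is not called chooses $\pm1$ by a fair coin. Player $i$'s terms are set as follows.
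\begin{itemize}
\item If $i$ is not called or $a_i=0$, then $m_i=0$. If she is called and $a_i\notin\{0,\bar a\}$, then $m_i=-1$. If she is called and $a_i=\bar a\neq0$, then $m_i=\operatorname{sign}M(l_{-i})$ with probability $|M(l_{-i})|$, and $m_i=0$ otherwise.
\item If $r_i$ is a state, then $q_i=q(r_i)$. Otherwise $q_i=\min\mathcal Q$.
\item We have $s_i=1$ exactly when $r_i$ is a state $k$ with a test (T), $i\in J$, $r_j=k$ for all $j\in K$, and $l_{-i}=k_{-i}$.
\end{itemize}

\paragraph{Equilibrium.}
A player's actions at stages~3 and~4 do not affect her payoff, and neither does her stage-2 action unless she is called. Reports and coin tosses are independent of leakage types. A player at stage~1, or a called player at stage~2, therefore holds the belief $b_i(\cdot\mid\lambda_i)$. We give her the same belief off the path.

Consider a called player. Her choice affects only $m_i$, and choosing $0$ yields $m_i=0$. If she observes all of $O_i(k_i)$, then matching $\bar a\ne0$ yields $\E[M\mid\lambda_i]\le0$, with equality if $\lambda_i=k_i$. Any other nonzero choice yields $-1$. If she does not observe all of $O_i(k_i)$, a nonzero choice misses $\bar a$ with probability at least $1/2$, and so yields at most zero. Her prescribed choice is thus optimal, and $m_i$ has expectation zero after every report profile.

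At stage~1, a false report $k$ yields $p/q_i-(1-p)$, where $p$ is the probability that $s_i=1$. This probability is zero unless $k$ has a test (T) with $i\in J$. In that case, if she observes all of $K\setminus\{i\}$, then $p\le b_i(k_{-i}\mid\lambda_i)\le1-1/q(k)$. Otherwise, an unobserved player must have payoff type $k$, so $p\le1/2\le1-1/q(k)$. A lie therefore yields at most zero.

The strategies thus form a PBE with interim payoffs $U^\star=0$. Let $\varphi_{\LL,k}$ be the outcome rule at state $k$, and let $\CC$ be the closure of the set of all these rules. Then $G$ implements $(0,\CC)$ in every $\LL\in\FF$.

\paragraph{The Rules in $\CC$.}
Every $\varphi\in\CC$ is the limit of a sequence of rules $\varphi_{\LL,k}$. Under $\varphi_{\LL,k}$, the labels equal $k$, and $q_i=q(k)$ at the payoff-type profile $\mathbf k:=(k,\dots,k)$. Convergence is in total variation, so $k$ and $q=q(k)$ are eventually constant. Passing to a subsequence, we may also fix the kind of the test of $k$, and either its bettor $i$ and the set $O_i(k_i)$, or its sets $J$ and $K$. Under $\varphi$, reports are truthful, and every $m_j$ is zero unless the reports are unanimous. In addition, one of the following holds.
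\begin{itemize}
\item[(B)] Payoff type $k$ of the bettor has an interim payoff of absolute value at least $\Pr(\theta_j=k\text{ for all }j\ne i)/q>0$.
\item[(Z)] At $\mathbf k$, the actions $a_j$ with $j\ne i$ are independent fair signs, and $a_i$ is the product of a fixed nonempty set of them.
\item[(T)] For $i\in J$, we have $m_i=0$ whenever $\theta_i=k$, and $(q_i,s_i)=(q,1)$ whenever $\theta_j=k$ for all $j\in K$.
\end{itemize}

\subsection{Necessity}

For part~(1), suppose no member of $\FF$ has an anchor. Take $I=\mathbb N$ and $\mathcal Q=\{2,3,\dots\}$. For part~(2), suppose $\rho(\FF)>0$ and the number of types is bounded. Take $I$ finite and $\mathcal Q=\{q\}$ with $1/q<\rho(\FF)$.

In both cases, assign a test (Z) to each state that is not blind. For a blind state $k$, choose $q(k)\in\mathcal Q$ with $1/q(k)<\rho(k)$. If $e_i(k)>1/q(k)$ for some $i$, assign a test (B). Otherwise $d_i(k,N\setminus\{i\})>1/q(k)$ for some $i$, and we assign the test (T) with $J=\{i\}$ and $K=N$.

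Suppose a blind profile $\sigma$ delivers $(0,\CC)$, and consider the three cases for $\varphi^\sigma$. Case (B) contradicts $U^\star=0$. Case (Z) is impossible, because under blind strategies the stage-2 actions are independent given the payoff types and the reports.

In case (T), let player $i\in J$ have a payoff type other than $k$. When she sees all opponents report $k$, let her report $k$ and continue as payoff type $k$ would. This event has positive probability, and on it $\sigma$ gives her zero. After the deviation, play has law $\varphi^\sigma(\mathbf k)$, so she receives $1/q>0$. Hence $\sigma$ is not leakage-proof. The deviation reaches only histories that $\sigma$ reaches, so it remains available after pruning. \qed

\section{Other Proofs for Sections 2 and 3}\label{app:other}

\subsection{Proof of Lemma~\ref{lem:prune}}

Call a history \emph{compatible} with $\theta_j$ if $\sigma_j(\theta_j)$ gives positive probability to all of player $j$'s actions in it. Each history of $G^p$, together with any concurrent actions observed there, is compatible with some payoff type of each player.

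Fix $\LL\in\HH$. At each private history of player $i$, keep her initial belief about leakage. Independently, give $\theta_{-i}$ a weight proportional to $f(\theta_{-i}\mid\theta_i)$ times the probability that $\sigma_{-i}(\theta_{-i})$ assigns to the opponents' observed actions. These beliefs are well defined by full support, and they agree with Bayes' rule under $\sigma$.

Let each player follow $\sigma$ at histories compatible with her payoff type. Elsewhere, let her play a best reply to $\sigma_{-i}$ in $G^p$, found by backward induction. Player $i$ always believes that the history is compatible with her opponents' types, and it remains so whatever she does in $G^p$. She therefore always expects them to follow $\sigma_{-i}$, and her play at incompatible histories is optimal. A compatible private history has positive probability under $\sigma$ given her type. A profitable continuation there would thus be a profitable deviation from the start, contrary to Definition~\ref{def:lp}.

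We have a PBE that agrees with $\sigma$ at all compatible histories. The same construction without leakage gives the default profile. It induces the same play as $\sigma$ at every $\theta$, and hence the same pruned game and outcome rule. \qed

\subsection{Proof of Proposition~\ref{prop:prior}}

For part~(1), we show that no watched blind mixture $\pi$ is fair. Fix players $i\ne j$. The space is finite, so $\pi_{-i}$ is a convex combination of beliefs of fully informed types. Let $\lambda_i^+$ be one with positive weight. Let $\lambda_j$ be a type of player $j$ that assigns the highest probability, say $p$, to $\lambda_i^+$. By the common prior, $p>0$ and $\lambda_i^+$ assigns positive probability to $\lambda_j$. Hence $\pi_j(\lambda_j)>0$. The function $M=\mathbf 1\{\lambda_i=\lambda_i^+\}-p$ is a bet for $\lambda_j$. Since $\lambda_i^+$ is not blind, $\E_{\pi_{-j}}M=-p\ne0$.

For part~(2), the priors in question form a $G_\delta$ subset of a complete metric space, and so they form a Baire space. Fix $i$ and a profile $\lambda_{-i}$ that occurs in some state. Let $T$ be the set of blind types of $i$; if $\lambda_{-i}$ is blind, $T$ may instead be the set of her fully informed types. In both cases, $(\lambda_i',\lambda_{-i})$ is a state for every $\lambda_i'\in T$.

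For $\varepsilon>0$, the set of priors under which some type in $T$ assigns probability above $1-\varepsilon$ to $\lambda_{-i}$ is open. It is also dense. Indeed, given a prior $\nu$ and $\alpha\in(0,1)$, the infinite set $T$ contains a type $\lambda_i'$ with $\nu(\lambda_i')<\alpha\varepsilon$. Mix $\nu$ with the point mass on $(\lambda_i',\lambda_{-i})$, with weight $\alpha$ on the latter. Type $\lambda_i'$ then assigns $\lambda_{-i}$ a probability above $1/(1+\varepsilon)>1-\varepsilon$.

Intersect these sets over $i$, $\lambda_{-i}$, $T$, and rational $\varepsilon$. Take a prior in the intersection and a blind state $\lambda$. Then $d_i(\lambda,N\setminus\{i\})=0$. Let $M$ be a bet for $\lambda_i$. For each profile $\lambda'_{-i}$ that $\lambda_i$ considers possible, there are types arbitrarily sure of $\lambda'_{-i}$, so $M(\lambda'_{-i})\le0$. Since $\E[M\mid\lambda_i]=0$, the bet vanishes on all these profiles. Hence $e_i(\lambda)=0$. \qed

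\subsection{Proof of Theorem~\ref{thm:scf}}

\paragraph{Sufficiency.}
Let $S$ implement $(U^\star,\CC)$ and let $\pi$ be watched. Let $\sigma_i$ privately draw $\lambda_i$ from $\pi_i$ and follow $S_i(\lambda_i)$. With perfect recall, such a mixture is equivalent to a blind behavioral strategy (Kuhn's theorem; see Aumann, 1964, for infinite games). The rule $\varphi^\sigma$ is a mixture of the rules at states, so it lies in $\CC$.

For each $(N\setminus\{i\})$-strategy $\tau_i$, the bounded function $U_i(\theta_i;\tau_i,S_{-i}(\cdot))$ has expectation at most $U_i^\star(\theta_i)$ under the belief of every fully informed type. The same then holds under $\pi_{-i}$. That is, $U_i(\theta_i;\tau_i,\sigma_{-i})\le U_i^\star(\theta_i)$.

It remains to show that $U_i(\theta_i;\sigma)=U_i^\star(\theta_i)$. In a function problem, this holds because $\sigma$ induces $\chi$. If $\pi$ is fair, it holds because the bet constructed in Lemma~\ref{lem:state} has $\pi_{-i}$-expectation zero for each $\lambda_i$ in the support of $\pi_i$.

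\medskip
We prove necessity in both parts with one construction.

\paragraph{Wagers and Keys.}
Consider the functions $\psi:\Lambda_{-i}\to[-1,1]$ with $\E[\psi\mid\lambda_i]\le0$ for every fully informed $\lambda_i$. If $\LL$ is finite, they form a polytope, and we let $\Psi_i$ be its set of vertices. Otherwise, let $\Psi_i$ be a countable subset that is dense for pointwise convergence. By separation in $\ell^1$ and dominated convergence, a blind mixture $\pi$ is watched if $\E_{\pi_{-i}}\psi\le0$ for all $i$ and $\psi\in\Psi_i$.

In the same way, for each blind type $\lambda_i^*$, select the vertices or a countable dense subset of its bets. Let $\mathcal B$ be the set of resulting triples $(i,\lambda_i^*,M)$. Fairness needs to be checked only for these bets.

A \emph{key} of player $j$ is an element of $D_j=\Lambda_j\times\{0,1\}$, and its first component is its \emph{label}. Let $A_j=(\mathbb Z/3)^{D_j}$ with its uniform distribution, and identify each key with the corresponding unit vector. We use two facts.
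\begin{itemize}
\item[(K1)] If $a\ne0$, then $a+\kappa\in D_j$ for at most one key $\kappa$. Indeed, $\kappa$ must be the unique coordinate at which $a$ equals $-1$.
\item[(K2)] A subset of $A_j$ with at most $|D_j|$ elements has probability at most $1/2$.
\end{itemize}
Let $Y_i=(\mathbb Z/3)^{\Psi_i}\times\prod_{j\ne i}A_j$, and write $[\psi]$ for the unit vector of $\psi\in\Psi_i$.

\paragraph{Environment and Game.}
A payoff type is $\theta_i=(x_i,y_i,z_i)\in A_i\times Y_i\times A_i$. All components are independent and uniform. The game has the following stages. Stage~2 is omitted in part~(1), and also if $\mathcal B$ is empty.
\begin{enumerate}
\item Each player $i$ sends $v_i=(c_i,\hat y_i)\in A_i\times Y_i$.
\item Nature publicly draws $(i,\lambda_i^*,M)$ from a full-support distribution on $\mathcal B$. Player $i$ then accepts or declines.
\item Each player $i$ names a key $\kappa_i$, whose label we denote by $l_i$, a value $\hat z_i\in A_i$, and a guess $\gamma_{ij}\in A_j$ for each $j\ne i$.
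\end{enumerate}
Put $\hat x_i=c_i-\kappa_i$. Put $m_i=M(l_{-i})$ if $i$ was drawn and accepted, and $m_i=0$ otherwise. Play is \emph{clean} if $l$ is a state, $\gamma_{ij}=\hat z_j$ whenever $j\in O_i(l_i)$, and the drawn player, if any, accepted exactly when $l_i=\lambda_i^*$. The outcome records only $(\hat x,\hat y,\hat z)$, $m$, and whether play is clean.

Let $\mathcal X(\theta)$ consist of the clean outcomes with $(\hat x,\hat y,\hat z)=\theta$. In part~(1) we have $m=0$, and this is a single outcome. Utility is $u_i=m_i+w_i$, where
\begin{itemize}
\item $w_i=0$ if $\hat y_i=y_i$;
\item $w_i=\psi(l'_{-i})$ if $\hat y_i-y_i=([\psi],(a_j)_{j\ne i})$ and each $a_j-\hat x_j$ is a key, with label $l_j'$;
\item $w_i=-1$ otherwise.
\end{itemize}
Let $U^\star=0$. The problem is finite if $\LL$ is.

\paragraph{Equilibrium.}
Type $\lambda_i$ draws one of the two keys $\kappa$ with label $\lambda_i$ by a fair coin and sends $(x_i+\kappa,y_i)$. If drawn, she accepts exactly when $\lambda_i=\lambda_i^*$. At stage~3 she names $c_i-x_i$, or an arbitrary key if an earlier deviation of hers makes this impossible. She reports $z_i$, and repeats the values $\hat z_j$ that she observes. At every state, the outcome lies in $\mathcal X(\theta)$.

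Whatever player $i$ does, her opponents produce $\hat x_j=x_j$ and $l_j=\lambda_j$. Her stage-3 action thus does not affect her payoff. Since $x_{-i}$ is uniform, the messages $v_{-i}$ are independent of the opponents' keys. Her belief at stages~1 and~2 is therefore $b_i(\cdot\mid\lambda_i)$, also after a deviation of her own. By the definition of a bet, her stage-2 choice is optimal and yields $\E m_i=0$.

Consider a lie $\hat y_i-y_i=([\psi],a_{-i})$; any other lie yields $w_i=-1$. If she does not observe some player $j$, then $x_j$ is uniform given her information. By (K2), $w_i=-1$ with probability at least $1/2$. If she is fully informed and $a_j\ne c_j$ for some $j$, the same bound follows from (K1), since $a_j-x_j=(a_j-c_j)+\kappa_j$ and no key has probability above $1/2$. If she is fully informed and $a_{-i}=c_{-i}$, she obtains $\E[\psi\mid\lambda_i]\le0$. No lie is profitable. The profile is an equilibrium with payoffs zero, and it is a PBE when $\LL$ is finite.

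\paragraph{A Leakage-Proof Profile Yields a Blind Mixture.}
Suppose a leakage-proof profile $\sigma$ delivers $(0,\CC)$. Since $\hat x=x$, the named key is almost surely $\kappa_j=c_j-x_j$, so it is determined at stage~1. The pairs $(v_j,\kappa_j)$ are independent across players. Conditional on $v$, the labels therefore have a product distribution $\pi^v=\bigotimes_j\pi_j(\cdot\mid v_j)$. Play is clean, so for almost every $v$ the atoms of $\pi^v$ are states.

These states are blind. To see this, represent all randomizations by independent random variables, and fix $j\ne i$. Condition on everything except $z_j$ and player $j$'s randomizations. This fixes $l_i$. The history before stage~3 is almost surely a function of $\kappa_j$, because $v_j=(x_j+\kappa_j,y_j)$ and $j$'s acceptance is determined by $l_j$. So the blind guess $\gamma_{ij}$ lies in a fixed set of at most $|D_j|$ values. By (K2), it equals $z_j$ with probability at most $1/2$. As play is clean almost surely, the event $j\in O_i(l_i)$ has probability zero.

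\paragraph{The Mixture Is Watched.}
Fix $i$ and $\psi\in\Psi_i$, and let $E$ be the set of $v_{-i}$ with $\E_{\pi^v_{-i}}\psi>0$. Consider the following deviation of a fully informed player $i$. On seeing $v_{-i}\in E$, she plays the whole game as the payoff type
\[
\bigl(x_i,\;y_i+([\psi],c_{-i}),\;z_i\bigr),
\]
and otherwise she plays as her own type. The type she plays is uniform and independent of $(\theta_{-i},v_{-i})$. The joint law of $\theta_{-i}$ and the play is therefore the same as under $\sigma$, and so is the ex-ante expectation of $m_i$. On $E$ she now also receives $w_i=\psi(l_{-i})$. If $E$ had positive probability, her ex-ante payoff would rise, and some payoff type would gain. So $E$ is null. There are countably many pairs $(i,\psi)$, and hence $\pi^v$ is watched for almost every $v$. This proves necessity in part~(1). The deviation only imitates another payoff type, so in the finite case it survives pruning.

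\paragraph{The Mixture Is Fair.}
In part~(2), every bet in $\mathcal B$ belongs to a blind type, so it has nonpositive expectation under all of that player's beliefs. Since $\pi^v$ is watched, $\E_{\pi^v_{-i}}M\le0$. Nature's draw is independent of stage~1, and play is clean. Player $i$'s ex-ante payoff is therefore
\[
\sum_{(i,\lambda_i^*,M)\in\mathcal B}\Pr(i,\lambda_i^*,M)\;\E\Bigl[\pi_i(\lambda_i^*\mid v_i)\,\E_{\pi^v_{-i}}M\Bigr],
\]
where the sum runs over the triples of player $i$. This payoff is zero and each integrand is nonpositive, so every integrand vanishes almost surely. Thus $\pi^v$ is watched and fair for almost every $v$. \qed

\section{Proofs for Sections 4 and 5}\label{app:last}

\subsection{Proof of Corollary~\ref{cor:auction}}

Let $Q_i(\theta_i,\lambda_i)$ be bidder $i$'s interim winning probability. She can imitate any other value with the same leakage type, so the envelope formula gives
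\[
U_i(\theta_i,\lambda_i;S)=U_i(0,\lambda_i;S)+\int_0^{\theta_i}Q_i(t,\lambda_i)\,dt.
\]
In part~(1), nonnegative payments and nonnegative payoffs give $U_i(0,\lambda_i;S)=0$. Efficiency gives $Q_i(t,\lambda_i)=\prod_{j\ne i}F_j(t)$. Interim payoffs thus do not depend on $\lambda_i$. Apply Theorem~\ref{thm:main}(1), with $\CC$ the set of efficient rules.

In part~(2), integration by parts and the common prior show that expected revenue is
\[
\E\Bigl[\sum_i\phi_i(\theta_i)\mathbf 1\{i\text{ wins}\}\Bigr]-\sum_i\E\,U_i(0,\lambda_i;S).
\]
This equals $\operatorname{Rev}^{\mathrm M}$ only if every $U_i(0,\lambda_i;S)$ is zero and, at every state, the allocation maximizes virtual surplus for almost every $\theta$. The maximizer is almost surely unique, so interim payoffs again do not depend on $\lambda_i$. Apply Theorem~\ref{thm:main}(1), with $\CC$ the set of rules that maximize virtual surplus almost surely. The resulting profile has the same expected surplus and payoffs, and hence the same revenue. \qed

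\subsection{Proof of Theorem~\ref{thm:redesign}}

\paragraph{Sufficiency.}
Let $\lambda$ be a sequential anchor of $\LL\in\FF$, and let $S$ implement $(U^\star,\CC)$ in $(G,\LL)$. Suppose $j\in P_i$. Since $d_i(\lambda,P_i)=0$, there is a state $(\lambda_i',\lambda_{-i})$ at which $i$ observes $j$. By acyclicity, $\lambda_j$ does not observe $i$. Thus $O_j(\lambda_j)\subseteq P_j$ for every $j$.

Split each stage of $G$ into single-mover stages in the given order. The strategies of player $i$ in the new game are her $P_i$-strategies in $G$, and there are no concurrent actions. So $S(\lambda)$ is a blind profile of the new game. By Lemma~\ref{lem:state} with $K=P_i$, it is leakage-proof and delivers $(U^\star,\CC)$.

\paragraph{Necessity.}
Suppose no member of $\FF$ has a sequential anchor. We use the game of Appendix~\ref{app:test} with $I=\mathbb N$ and $\mathcal Q=\{2,3,\dots\}$. Consider a state $k$. If $e_i(k)>0$ for some $i$, assign a test (B). Otherwise there is a nonempty $K\subseteq N$ with $d_i(k,K\setminus\{i\})>0$ for all $i\in K$. For if not, we could place last a player with $d_i(k,N\setminus\{i\})=0$, repeat with the remaining players, and conclude that $k$ is a sequential anchor. Assign the test (T) with $J=K$. In both cases, take $q(k)$ large enough.

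Now let $\sigma$ be a blind profile of any game that delivers $(0,\CC)$. Case (B) contradicts $U^\star=0$, so $\varphi^\sigma$ falls under case (T) for some $k$, $q$, and $K=J$. If $K=\{i\}$, any other payoff type of $i$ earns $1/q>0$ by imitating type $k$. Suppose then that $|K|\ge2$, and choose $\beta\in(1/2,1)$ with
\[
\beta^n/q>2(1-\beta^n).
\]

List the moves stage by stage, and within each stage in a fixed order of the players and Nature, using dummy moves where necessary. Let $p_j(t)$ be the probability that $\theta_j=k$ given the first $t$ moves. The law of each move depends only on earlier moves and on the mover's type. Hence payoff types remain conditionally independent, and $p_j$ changes only when $j$ moves. The outcome reveals $\theta$, so martingale convergence gives $p_j(t)\to\mathbf 1\{\theta_j=k\}$ almost surely.

Consider the positive-probability event that $\theta_j=k$ for all $j\in K$. Almost surely on this event, these $p_j$ stay positive, and there is a first time at which they all exceed $\beta$. That time is not zero, since $p_j(0)\le1/2$. Consequently there are $t$ and $i\in K$ such that move $t+1$ belongs to $i$ and the event
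\[
E=\bigl\{0<p_i(t)\le\beta,\ \ p_j(t)>\beta\text{ for all }j\in K\setminus\{i\}\bigr\}
\]
has positive probability. As $p_i(t)<1$ on $E$, some payoff type $\theta_i\ne k$ reaches $E$ with positive probability.

If fully informed, this type knows at move $t+1$ whether $E$ has occurred. On $E$, let her switch to the strategy of type $k$. Because $p_i(t)>0$, the opponents' types and the play then have the conditional law that $\sigma$ induces given the first $t$ moves and $\theta_i=k$. With conditional probability at least $\beta^n$, all other members of $K$ have type $k$. She then receives $1/q$, where $\sigma$ gave her zero. Otherwise she receives at least $-1$, where $\sigma$ gave her at most $1$. By the choice of $\beta$ the deviation is profitable, so $\sigma$ is not leakage-proof.

\paragraph{Finite Common-Prior Spaces.}
Let $\lambda$ be a sequential anchor of such a space. For each $i$, some type $\lambda_i'$ observes $P_i$ and is certain of $\lambda_{-i}$. Fix $j\ne i$. By the common prior, $\lambda_j$ assigns a probability $p>0$ to $\lambda_i'$, and all other types of $j$ assign it zero. The indicator of $\lambda_i'$ minus $p$ is therefore a bet for $\lambda_j$. If $\lambda_i'\ne\lambda_i$, this gives $e_j(\lambda)\ge p$, a contradiction. So every player is certain of $\lambda$, and $O_i(\lambda_i)=P_i$ for every $i$. Conversely, at a state with these two properties, every $d_i(\lambda,P_i)$ and $e_i(\lambda)$ is zero by definition. \qed

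\end{document}
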